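\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{calc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{question}{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\real}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\OPT}{\operatorname{OPT}}

\title{A Short Proof of the ETH Lower Bound for\\ Continuous Euclidean $k$-Center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The continuous Euclidean $k$-center problem asks for the smallest radius with which $k$ balls, placed anywhere, can cover $n$ given points of $\real^d$. Blank, Bringmann, Chalermsook, Karthik, Kolbe, Le, and van Wordragen recently proved that for every fixed $d\ge2$, the Exponential Time Hypothesis excludes exact algorithms with running time $f(k)\,n^{o(k^{1-1/d})}$ and $(1+\eps)$-approximations with running time $f(k)\,(k/\eps)^{o(k^{1-1/d})}n^{O(1)}$. We give a short proof of both statements that treats all dimensions at once.

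Our hard instance consists of equally spaced points on the edges of the $d$-dimensional diamond crystal, with some points left out. A double count shows that a cover by small balls leaves exactly one gap on each edge and that the positions of the gaps form a circulation. The construction needs no anchor points, no perturbations, and no layout of gadgets.
\end{abstract}

\section{Introduction}

Covering a point set by a few equal balls is one of the basic tasks of geometric clustering. In the (continuous) Euclidean $k$-center problem, the input is a set $P$ of $n$ points in $\real^d$ and an integer $k$. The task is to compute $\OPT_k(P)$, the least $r$ such that $P$ is contained in a union of $k$ closed balls of radius $r$. The centers are arbitrary points of $\real^d$. Throughout, $d\ge2$ is fixed, and constants in asymptotic notation may depend on it.

\paragraph{Parameterized Complexity.}
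The problem is NP-hard in the plane~\cite{MS84}, even to approximate within a small constant factor~\cite{FG88}. Hwang, Lee, and Chang~\cite{HLC93} solved the planar case in time $n^{O(\sqrt k)}$. Agarwal and Procopiuc~\cite{AP02} obtained $n^{O(k^{1-1/d})}$ in every fixed dimension, together with a $(1+\eps)$-approximation in time $O(n\log k)+(k/\eps)^{O(k^{1-1/d})}$.

Lower bounds first appeared for variants of the problem. Marx~\cite{Marx05} proved W[1]-hardness for the $\ell_\infty$-metric in the plane. For centers restricted to $P$, Chitnis and Saurabh~\cite{CS22} showed that the exponent $k^{1-1/d}$ is optimal under the Exponential Time Hypothesis (ETH), and they left the continuous case open. It was settled by Blank et al.~\cite{BBC26}, whose reduction has since served as a black box for a lower bound on piercing unit balls~\cite{CKO26}. Theirs is the only proof we know of, and it takes a good deal of geometric machinery. This leads to the following question.

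\begin{question}\label{q:simple}
Is there a single elementary construction that gives the tight lower bound for continuous $k$-center in every dimension $d\ge2$?
\end{question}

\subsection{Technical Challenges}

\paragraph{Controlling the Centers.}
A reduction has to account for balls in unintended positions. Blank et al.\ confine each center by six anchor points, which requires an inductive packing argument. They then store data in rows of points that are perturbed at order $\eps^{1.5}$, and analyze which points fit in a disk of radius $1-\eps+\eps^{1.7}$.

\paragraph{Leaving the Plane.}
The gadgets of~\cite{BBC26} are built from a planar hexagonal grid. Each variable becomes a closed curve around fourteen hexagons, and the curves must be arranged so that neighbors share exactly one edge. For $d\ge3$, the curves receive further ``ears'' in other coordinate planes, and the planar analysis has to be carried over to them.

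\subsection{Our Results}

We answer Question~\ref{q:simple} by giving a new proof of Theorems~1 and~2 of~\cite{BBC26}.

\begin{theorem}[Exact $k$-center]\label{thm:exact}
Let $d\ge2$ and let $f$ be computable. Unless ETH fails, Euclidean $k$-center on $n$ points in $\real^d$ cannot be solved in time $f(k)\cdot n^{o(k^{1-1/d})}$.
\end{theorem}

\begin{theorem}[Approximate $k$-center]\label{thm:approx}
Let $d\ge2$ and let $f$ be computable. Unless ETH fails, no algorithm that is given $\eps>0$ approximates Euclidean $k$-center on $n$ points in $\real^d$ within a factor $1+\eps$ in time $f(k)\cdot(k/\eps)^{o(k^{1-1/d})}\cdot n^{O(1)}$.
\end{theorem}

The only outside result we use is the hardness of constraint satisfaction on grids due to Marx and Sidiropoulos~\cite{MS14}, which is also the starting point of~\cite{BBC26}. That paper contains further results, based on 3SUM, for $k=2$ and $k=6$. We do not treat those here.

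\paragraph{Relation to Earlier Work.}
We keep three ideas of Blank et al.: a value is the position at which two balls split a row of points; a variable travels around a closed curve, and curves add their values in different digits where they overlap; and projecting on unit vectors with sum zero turns coverage into a linear inequality. Placing chains of points along a drawn graph goes back to the NP-hardness proofs~\cite{MS84,FG88}. Flow-like problems with restricted edge values are a familiar intermediate step in parameterized reductions~\cite{MP13,JKK23,BS24}. The description of the diamond graph in Section~\ref{sec:prelims} is standard; see~\cite{Epp08}.

The simplification comes from sampling \emph{entire} edges of the $d$-dimensional diamond graph. Its vertices then do the work of the anchors (Lemma~\ref{lem:clear}), and the missing points do the work of the perturbations. One double count handles all edges and vertices together (Lemma~\ref{lem:sound}). The curves may overlap freely, so there is nothing to lay out (Lemma~\ref{lem:circ}).

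\subsection{Organization of Paper}

Section~\ref{sec:overview} explains the idea. Section~\ref{sec:prelims} states the hardness assumption and introduces the diamond graph. Section~\ref{sec:main} contains the reduction and the proofs of both theorems.

\section{Proof Overview}\label{sec:overview}

The diamond graph is the honeycomb for $d=2$ and the diamond crystal for $d=3$. It is bipartite, and at every vertex its $d+1$ edges point to the corners of a regular simplex. Take $k$ of its vertices, give the edges length $2R+2$, and put points along them at unit spacing. Remove some of these points, never two consecutive ones, and call their positions \emph{holes}. Now try to cover the rest by $k$ balls of radius slightly above $R$; see Figure~\ref{fig:hex}.

Each ball must contain one vertex, and it is then too small to touch any edge that avoids this vertex. Because the edge directions at a vertex sum to zero, a ball reaches at most $R$ steps along its edges \emph{on average}, wherever its center lies. On the other hand, the two balls on an edge must together reach at least $2R$ steps, and $2R$ steps suffice only if the one point between them is a hole. So all these inequalities are tight. Each edge selects a hole, and the offsets of the selected holes from the midpoints sum to zero at every vertex. In other words, covers correspond to circulations in which each edge takes its value from a prescribed list.

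Such circulations can express any constraint satisfaction problem on the grid. Each variable sends its value around a short cycle, in its own digit, and the list of an edge checks the constraints among the variables that pass through it.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.11]
\foreach \a in {0,60,...,300}{
  \begin{scope}[rotate=\a]
    \draw[blue!60,fill=blue!8] (18,2.31) circle (8.35);
  \end{scope}}
\foreach \a in {0,60,...,300}{
  \begin{scope}[rotate=\a]
    \foreach \t in {1,...,10}{\fill ($(18,0)+(120:\t)$) circle (0.22);}
    \foreach \t in {12,...,17}{\fill ($(18,0)+(120:\t)$) circle (0.22);}
    \foreach \t in {19,...,26}{\fill (\t,0) circle (0.22);}
    \fill (18,0) circle (0.7);
    \draw[red] ($(18,0)+(120:11)$) circle (0.45);
  \end{scope}}
\end{tikzpicture}
\caption{A small example with $d=2$, $k=6$ and $R=8$. The holes on the hexagon (red) lie two steps past the midpoints, and the cover corresponds to sending two units of flow around the hexagon. Edges that leave the chosen vertex set are sampled only halfway.}
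\label{fig:hex}
\end{figure}

\section{Preliminaries}\label{sec:prelims}

\begin{hypothesis}[ETH~\cite{IP01}]
For some constant $\delta>0$, satisfiability of $3$-CNF formulas with $N$ variables cannot be decided in time $O(2^{\delta N})$.
\end{hypothesis}

\paragraph{Grid CSP.}
The \emph{grid} is the graph on $\Z^d$ with edges $\{a,a+\be_i\}$, where $\be_i$ is the $i$th standard basis vector. An instance of \emph{grid CSP} has a set $V\subseteq\Z^d$ of $m$ variables, a domain $\{0,\dots,q-1\}$ with $q\ge2$, and a set of constraints. Each constraint lists the allowed values of one variable, or the allowed pairs of values of two variables adjacent in the grid. A solution is an assignment that satisfies all constraints. We may assume $V\subseteq\{1,\dots,m\}^d$, since replacing coordinates by their ranks keeps adjacent variables adjacent.

\begin{theorem}[Marx and Sidiropoulos~{\cite[Theorem~2.6]{MS14}}]\label{thm:csp}
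Let $d\ge2$ and let $f$ be computable. Unless ETH fails, grid CSP cannot be solved in time $f(m)\cdot q^{o(m^{1-1/d})}$.
\end{theorem}

\paragraph{The Diamond Graph.}
The vertices of the \emph{diamond graph} $\Gamma$ are the points $x=(x_0,\dots,x_d)\in\Z^{d+1}$ with coordinate sum $0$ (\emph{black}) or $1$ (\emph{white}). For $i=0,\dots,d$, each black vertex $x$ is joined to the white vertex $x+\be_i$ by an edge of \emph{type} $i$. Thus every vertex has one edge of each type.

Deleting coordinate $0$ maps $\Gamma$ onto the grid. Over each grid point lie two vertices, joined by an edge of type $0$, and the other edges of $\Gamma$ correspond bijectively to the grid edges. Hence every simple cycle of the grid has a \emph{lift}: take the corresponding edges of $\Gamma$, and insert an edge of type $0$ wherever two consecutive ones do not meet. The lift is a simple cycle of at most twice the length.

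To draw $\Gamma$ in $\real^d$, fix the vertices $u_0,\dots,u_d$ of a regular simplex inscribed in the unit sphere, with algebraic coordinates. They satisfy
\[
  \|u_i\|=1,\qquad \langle u_i,u_j\rangle=-1/d\quad(i\ne j),\qquad u_0+\dots+u_d=0 .
\]
Place the vertex $x$ at $\sum_i x_iu_i$ and draw the edges as segments. An edge of type $i$ has length $1$ and runs from black to white in direction $u_i$.

\begin{lemma}\label{lem:clear}
In this drawing, every vertex has distance at least $1$ from every edge not incident to it. In particular, distinct vertices have distance at least $1$.
\end{lemma}
\begin{proof}
Consider an edge $\{x,x+\be_i\}$ and a third vertex $s$. Let $t\in[0,1]$ and $y=s-x-t\be_i$. The coordinate sum of $y$ lies in $[-1,1]$. Some coordinate of $y$ other than $y_i$ is a nonzero integer, since otherwise $s-x\in\{0,\be_i\}$. Therefore
\[
  \Bigl\|\sum_j y_ju_j\Bigr\|^2=\frac{(d+1)\sum_j y_j^2-\bigl(\sum_j y_j\bigr)^2}{d}\ \ge\ \frac{(d+1)-1}{d}=1 .
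\]
For the second claim, note that each of two distinct vertices has an edge avoiding the other.
\end{proof}

\section{\texorpdfstring{$k$-Center in $\real^d$}{k-Center in d Dimensions}}\label{sec:main}

We first reduce grid CSP to a circulation problem on $\Gamma$, and then reduce that problem to $k$-center.

\subsection{A Hard Problem: List Circulation on the Diamond Graph}

An instance of \emph{list circulation} consists of a finite set $H$ of vertices of $\Gamma$, an integer $B\ge1$, and a list $S_e$ of even integers in $[-B,B]$ for each edge $e$ that has an endpoint in $H$. Such an edge is \emph{internal} if both endpoints are in $H$, and \emph{dangling} otherwise. Dangling edges must have $S_e=\{0\}$. A \emph{solution} picks a value $\varphi(e)\in S_e$ for each of these edges so that
\[
  \sum_{e\ni v}\varphi(e)=0\qquad\text{for all } v\in H .
\]
One may read $\varphi(e)$ as the flow from the black to the white end of $e$.

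\begin{lemma}\label{lem:circ}
A grid CSP instance with $m$ variables and domain size $q$ can be transformed in polynomial time into an equivalent list circulation instance with $|H|\le 8dm$ and $B=2q^{3^d}$.
\end{lemma}
\begin{proof}
Let $Q$ be the closed walk in the grid that starts at the origin and takes two steps in each of the directions $\be_1,\dots,\be_d,-\be_1,\dots,-\be_d$, in this order. Its two halves are monotone paths between $(0,\dots,0)$ and $(2,\dots,2)$. The inner vertices $a$ of the first half have $a_1>a_d$, and those of the second have $a_1<a_d$. So $Q$ is a simple cycle of length $4d$ inside $\{0,1,2\}^d$.

For each variable $a\in V$, let $C_a$ be the lift of $a+Q$. Number the residue classes of $\Z^d$ modulo $3$ by $0,\dots,3^d-1$, and let $\ell(a)$ be the number of the class of $a$. The cycles have two properties.
\begin{enumerate}
\item[(i)] If $a\ne a'$ and $\ell(a)=\ell(a')$, then $C_a$ and $C_{a'}$ are vertex-disjoint. Indeed, the cubes $a+\{0,1,2\}^d$ and $a'+\{0,1,2\}^d$ are disjoint.
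\item[(ii)] If $a'=a+\be_i$, then $C_a$ and $C_{a'}$ share an edge. Indeed, $Q$ has two consecutive edges in direction $\be_i$, and translation by $\be_i$ maps the first to the second.
\end{enumerate}
Since $\Gamma$ is bipartite, we can give the edges of $C_a$ signs $\sigma_a(e)=\pm1$ that alternate along the cycle.

Let $H$ be the set of all vertices of the cycles $C_a$, so $|H|\le8dm$. For an edge $e$ with an endpoint in $H$, let $V_e=\{a\in V: e\in C_a\}$. For an assignment $z$ of the variables in $V_e$, put
\[
  \val_e(z)=2\sum_{a\in V_e}\sigma_a(e)\,q^{\ell(a)}z_a .
\]
The list $S_e$ consists of the numbers $\val_e(z)$ for all $z$ that satisfy every constraint whose variables lie in $V_e$. By (i), the exponents in the sum are distinct. Hence $|\val_e(z)|\le B$ and there are at most $q^{3^d}$ assignments to enumerate. A dangling edge has $V_e=\emptyset$ and thus $S_e=\{0\}$.

To prove equivalence, take an arbitrary assignment $z^e$ of $V_e$ for each edge $e$. For $v\in H$,
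\[
  \sum_{e\ni v}\val_e(z^e)=2\sum_{a:\,v\in C_a}q^{\ell(a)}\bigl(z_a^{e^+}-z_a^{e^-}\bigr),
\]
where $e^+$ and $e^-$ are the edges of $C_a$ at $v$ with signs $+1$ and $-1$. The exponents are distinct by (i), and each difference has absolute value less than $q$. So the sum is zero only if every difference is zero, because the lowest nonzero difference would have to be divisible by $q$. It follows that the values $\val_e(z^e)$ sum to zero at all vertices of $H$ exactly when each $z^e_a$ is constant along $C_a$, that is, when all $z^e$ are restrictions of one assignment $z$ of $V$. Finally, by (ii), the variables of every constraint lie in some $V_e$. So $z$ is a solution exactly when each restriction $z^e$ satisfies the constraints within $V_e$.
\end{proof}

\subsection{Reduction}

Given a list circulation instance, set
\[
  k=|H|,\qquad R=(d+1)d^2B^2,\qquad \alpha=\frac1{d+1}.
\]
Scale the drawing of $\Gamma$ so that its edges have length $2R+2$, and identify vertices and edges with their images. For an edge $e$ of type $i$ and an integer $j$, let
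\[
  p_e(j)=(\text{midpoint of }e)+j\,u_i .
\]
The black end of $e$ is $p_e(-R-1)$ and the white end is $p_e(R+1)$.

\paragraph{The point set.}
For each $v\in H$ and each edge $e\ni v$, the set $P$ contains the points $p_e(j)$ with $j\notin S_e$ that lie on the closed half of $e$ next to $v$. This is the whole construction. We have $|P|\le k(d+1)(R+2)$, and $H\subseteq P$ because $B\le R$.

\subsection{Completeness}

\begin{lemma}\label{lem:complete}
If the list circulation instance has a solution $\varphi$, then $\OPT_k(P)\le R+\alpha/2$.
\end{lemma}
\begin{proof}
For $v\in H$, let $\varphi_i$ be the value of the edge of type $i$ at $v$, and put $\delta_v=\frac d{d+1}\sum_i\varphi_iu_i$. Then $\|\delta_v\|\le dB$, and since $\sum_i\varphi_i=0$,
\[
  \langle\delta_v,u_i\rangle=\frac d{d+1}\Bigl(\varphi_i-\frac1d\sum_{j\ne i}\varphi_j\Bigr)=\varphi_i .
\]
Take the ball with center $v+\delta_v$ and radius $\sqrt{R^2+d^2B^2}\le R+\frac{d^2B^2}{2R}=R+\alpha/2$.

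Let $e\ni v$ have type $i$. The center is within $dB$ of the line through $e$, and its projection on this line is $v+\varphi(e)u_i$. By Pythagoras, the ball contains all points of the line within distance $R$ of the projection. As $|\varphi(e)|\le R$, these include all $p_e(j)$ on $e$ with $j<\varphi(e)$ if $v$ is black, and all those with $j>\varphi(e)$ if $v$ is white. On an internal edge, the two balls can therefore miss only the index $j=\varphi(e)$, which belongs to $S_e$. On a dangling edge we have $\varphi(e)=0$, so the ball covers the points on its own half except possibly the midpoint, and $0\in S_e$.
\end{proof}

\subsection{Soundness}

\begin{lemma}\label{lem:sound}
If $\OPT_k(P)<R+\alpha$, then the list circulation instance has a solution.
\end{lemma}
\begin{proof}
Cover $P$ by $k$ balls of radius $r<R+\alpha$. Their diameter is less than the edge length $2R+2$. By Lemma~\ref{lem:clear}, no ball contains two of the $k$ points of $H$, so each contains exactly one. Let $D_v$ be the ball containing $v$, and let $c_v$ be its center. By the same lemma, $D_v$ meets only edges incident to $v$.

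For $e\ni v$, let $\nu_{v,e}$ be the unit vector pointing from $v$ along $e$. Let $g(v,e)$ be the largest integer $g$ with $v+(R+g)\nu_{v,e}\in D_v$. Since $v\in D_v$, we have $g(v,e)\ge-R$.

\smallskip\noindent\emph{Vertices.}
The $d+1$ vectors $\nu_{v,e}$ at $v$ are $u_0,\dots,u_d$ or $-u_0,\dots,-u_d$, so they sum to zero. Hence
\[
  \sum_{e\ni v}\bigl(R+g(v,e)\bigr)=\sum_{e\ni v}\bigl\langle v+(R+g(v,e))\,\nu_{v,e}-c_v,\ \nu_{v,e}\bigr\rangle\le(d+1)\,r<(d+1)R+1 .
\]
The left side is an integer, so
\begin{equation}\label{eq:vertex}
  \sum_{e\ni v}g(v,e)\le0 .
\end{equation}

\noindent\emph{Edges.}
If $e\ni v$ is dangling, then $v+R\nu_{v,e}$ belongs to $P$ and only $D_v$ can cover it. Thus
\begin{equation}\label{eq:dangling}
  g(v,e)\ge0 .
\end{equation}
Now let $e$ be internal, with black end $b$ and white end $w$. The ball $D_b$ contains no $p_e(j)$ with $j\ge g(b,e)$, and $D_w$ contains no $p_e(j)$ with $j\le-g(w,e)$. So for every integer $j$ with $g(b,e)\le j\le-g(w,e)$, the point $p_e(j)$ lies on $e$ and is uncovered, which forces $j\in S_e$. As $S_e$ contains no two consecutive integers,
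\begin{equation}\label{eq:internal}
  g(b,e)+g(w,e)\ge0,\qquad\text{and equality implies } g(b,e)\in S_e .
\end{equation}

\noindent\emph{Double counting.}
The sum of all numbers $g(v,e)$ is at most $0$ by~\eqref{eq:vertex}, and at least $0$ by~\eqref{eq:dangling} and~\eqref{eq:internal}. So each of these inequalities holds with equality. Put $\varphi(e)=g(b,e)=-g(w,e)$ on internal edges and $\varphi(e)=0$ on dangling edges. Then $\varphi(e)\in S_e$, and $\sum_{e\ni v}\varphi(e)=\pm\sum_{e\ni v}g(v,e)=0$ for every $v\in H$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:exact} and~\ref{thm:approx}}

Start from a grid CSP instance with $m$ variables and domain size $q$. Apply Lemma~\ref{lem:circ} and construct $P$. Then $k\le8dm$, $R=q^{O(1)}$, and $|P|\le m\,q^{O(1)}$.

To obtain a rational input, move each point by at most $\alpha/8$ to a point whose coordinates are multiples of a fixed unit fraction depending only on $d$. The resulting set $P'$ has coordinates of $O(\log(mq))$ bits and can be computed in polynomial time. The optimal radius changes by at most $\alpha/8$. By Lemmas~\ref{lem:circ}, \ref{lem:complete} and~\ref{lem:sound},
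\[
  \OPT_k(P')\le R+\tfrac58\alpha\quad\text{if the CSP has a solution},\qquad
  \OPT_k(P')\ge R+\tfrac78\alpha\quad\text{otherwise}.
\]
Let $\eps=\alpha/(8(R+1))$. In the first case, a $(1+\eps)$-approximation returns a radius of at most $R+\frac68\alpha$. So it decides the CSP, and so does an exact algorithm.

Let $n=|P'|$, and note that $k\le n$. An algorithm violating either theorem runs on $P'$ in time $f(k)\,(n/\eps)^{h(k)}$ for some $h(k)=o(k^{1-1/d})$. Since $k\le8dm$ and $n/\eps\le(mq)^{O(1)}$, the total time is at most $f'(m)\,q^{o(m^{1-1/d})}$ for a computable function $f'$. By Theorem~\ref{thm:csp}, ETH fails. \qed

\begin{remark}
The two side consequences drawn in~\cite[Remarks~2 and~3]{BBC26} follow in the same way from our reduction. It runs in polynomial time and has $k=O(m)$, so the W[1]-hardness of grid CSP carries over to $k$-center, already in the plane. Moreover, $\eps$ depends only on $q$ and $d$. For constant $q$ the gap is therefore a constant and $n=O(m)$. So a bound of $2^{\Omega(m^{1-1/d})}$ for grid CSP over a constant domain gives a bound of $2^{\Omega(k^{1-1/d})}$ for approximating $k$-center within some fixed factor greater than $1$.
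\end{remark}

\begin{thebibliography}{BBC{\etalchar{+}}26}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[AP02]{AP02}
P.~K. Agarwal and C.~M. Procopiuc.
Exact and approximation algorithms for clustering.
\emph{Algorithmica}, 33(2):201--226, 2002.

\bibitem[BBC+26]{BBC26}
L.~Blank, K.~Bringmann, P.~Chalermsook, Karthik C.~S., B.~Kolbe, H.~Le, and G.~van Wordragen.
Fine-grained complexity of continuous Euclidean $k$-center.
arXiv:2603.28265, 2026.

\bibitem[BS24]{BS24}
H.~L. Bodlaender and K.~Szil\'agyi.
XALP-completeness of parameterized problems on planar graphs.
arXiv:2402.03087, 2024.

\bibitem[CKO26]{CKO26}
M.~C\'aceres, S.~Kisfaludi-Bak, and S.~Odak.
Shifting is optimal under Gap-ETH: A lower bound framework for geometric approximation schemes.
In \emph{ESA}, 2026. arXiv:2607.06069.

\bibitem[CS22]{CS22}
R.~Chitnis and N.~Saurabh.
Tight lower bounds for approximate \& exact $k$-center in $\real^d$.
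In \emph{SoCG}, 2022. arXiv:2203.08328.

\bibitem[Epp08]{Epp08}
D.~Eppstein.
Isometric diamond subgraphs.
In \emph{Graph Drawing}, 2008.

\bibitem[FG88]{FG88}
T.~Feder and D.~H. Greene.
Optimal algorithms for approximate clustering.
In \emph{STOC}, 1988.

\bibitem[HLC93]{HLC93}
R.~Z. Hwang, R.~C.~T. Lee, and R.~C. Chang.
The slab dividing approach to solve the Euclidean $p$-center problem.
\emph{Algorithmica}, 9(1):1--22, 1993.

\bibitem[IP01]{IP01}
R.~Impagliazzo and R.~Paturi.
On the complexity of $k$-SAT.
\emph{J. Comput. Syst. Sci.}, 62(2):367--375, 2001.

\bibitem[JKK+23]{JKK23}
B.~M.~P. Jansen, L.~Khazaliya, P.~Kindermann, G.~Liotta, F.~Montecchiani, and K.~Simonov.
Upward and orthogonal planarity are W[1]-hard parameterized by treewidth.
arXiv:2309.01264, 2023.

\bibitem[Mar05]{Marx05}
D.~Marx.
Efficient approximation schemes for geometric problems?
In \emph{ESA}, 2005.

\bibitem[MP13]{MP13}
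D.~Marx and M.~Pilipczuk.
Everything you always wanted to know about the parameterized complexity of Subgraph Isomorphism (but were afraid to ask).
arXiv:1307.2187, 2013.

\bibitem[MS84]{MS84}
N.~Megiddo and K.~J. Supowit.
On the complexity of some common geometric location problems.
\emph{SIAM J. Comput.}, 13(1):182--196, 1984.

\bibitem[MS14]{MS14}
D.~Marx and A.~Sidiropoulos.
The limited blessing of low dimensionality: when $1-1/d$ is the best possible exponent for $d$-dimensional geometric problems.
In \emph{SoCG}, 2014. arXiv:1612.01171.

\end{thebibliography}
\end{document}
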